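\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb,times,geometry,indentfirst}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RN}{{\mathbb R^N}}
\newcommand{\HR}{\mathcal H}
\newcommand{\SR}{\mathcal S}
\newcommand{\XR}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\frac}
\newcommand{\rh}{\rightharpoonup}

\begin{document}

\title{\bf Quasilinear Schr\"odinger equations: a short route to the ground state and to infinitely many normalized solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\begin{center}{\bf Abstract}\end{center}
We give short proofs of the existence theorems of H. Li and W. Zou for the problem
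$$-\Delta u-u\Delta u^2+\la u=|u|^{p-2}u\quad\text{in }\RN,\qquad \int_\RN u^2=a.$$
The constraint is removed by extending the energy from the mass sphere to a dilation invariant functional. For $p>4+\f4N$, the ground state then comes from a free minimization, and infinitely many solutions come from a single linking argument in the dual variable. Neither a perturbed functional nor a Pohozaev manifold is needed. The same minimization covers the mass-critical exponent $p=4+\f4N$.
\end{minipage}
\end{center}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
-\Delta u-u\Delta u^2+\la u=|u|^{p-2}u\quad\text{in }\RN.
\end{equation}
It describes the standing waves $\phi=e^{i\la t}u(x)$ of $i\partial_t\phi+\Delta\phi+\phi\Delta|\phi|^2+|\phi|^{p-2}\phi=0$, a model used for instance for superfluid films \cite{Ku}. The evolution conserves the $L^2$ norm, so it is natural to prescribe the mass $\int_\RN u^2=a>0$ and to treat $\la$ as an unknown.

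Without the term $u\Delta u^2$, the mass-supercritical problem was solved by L. Jeanjean \cite{J}, who added a scaling parameter to the functional in order to produce bounded Palais-Smale sequences. Infinitely many solutions were found by T. Bartsch and S. de Valeriola \cite{BV}; see also \cite{JL}.

For \eqref{eq}, the energy and the mass sphere are
$$I(u)=\f12\int_\RN|\nabla u|^2+\int_\RN u^2|\nabla u|^2-\f1p\int_\RN|u|^p,\qquad \SR(a)=\Big\{u\in\HR:\int_\RN u^2=a\Big\},$$
where $\HR=\{u\in W^{1,2}(\RN):u\nabla u\in L^2(\RN)\}$. We say that $u\in\HR$ solves \eqref{eq} if
\begin{equation}\label{weak}
\int_\RN\Big(\nabla u\cdot\nabla\phi+\nabla(u^2)\cdot\nabla(u\phi)+\la u\phi-|u|^{p-2}u\phi\Big)=0\quad\text{for all }\phi\in C_0^\infty(\RN).
\end{equation}
A {\it normalized solution} is a function $u\in\SR(a)$ which solves \eqref{eq} for some $\la\in\R$. It is a {\it ground state} if it has the least energy among all normalized solutions. There are two obstacles. For $N\ge2$ the set $\HR$ is not a vector space and $I$ is not differentiable on it, and for $p>4+\f4N$ the energy is unbounded below on $\SR(a)$.

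H. Li and W. Zou \cite{LZ} were the first to treat $p>4+\f4N$. Following \cite{JLW}, they add a multiple of $\int|\nabla u|^\theta$ to $I$, find critical points of the perturbed functional, and then remove the perturbation. Later proofs for the ground state minimize $I$ on a Pohozaev set and show afterwards that the minimizer is a solution. This is done by L. Zhang, J. Chen and Z. Q. Wang \cite{ZCW}; by L. Jeanjean, J. Zhang and X. Zhong \cite{JZZ}, who relax the constraint to $\int u^2\le a$ and reach all $p<2\cdot2^*$; and, in the dual variable of \cite{LWW,CJ}, by J. Chen, V. R\u adulescu, J. Sun and J. Zhang \cite{CRSZ}. The dual variable has also given multiple solutions in the mass-subcritical range \cite{ZLW}, positive solutions by continuation \cite{DSZZ}, and a mountain pass solution for combined powers \cite{CSYZ}. The multiplicity theorem of \cite{LZ} was extended to larger exponents and to general nonlinearities by Q. Gao and X. Zhang \cite{GZ1,GZ2}. All the proofs of that theorem known to us use the perturbation method.

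We give new and shorter proofs of the following results, which are Theorems 1.1--1.3 of \cite{LZ}.

\begin{theorem}\label{thm1}
Let $a>0$, and suppose that either
\begin{itemize}
\item[(H1)] $N\in\{1,2\}$ and $p>4+\f4N$, or
\item[(H2)] $N=3$ and $4+\f4N<p<2^*$.
\end{itemize}
Then \eqref{eq} has a ground state in $\SR(a)$ which is positive, radial and bounded.
\end{theorem}

\begin{theorem}\label{thm2}
Let $a>0$ and $N\ge2$, and suppose that (H1) or (H2) holds. Then \eqref{eq} has bounded radial normalized solutions $u^j\in\SR(a)$, $j\ge1$, whose energies $I(u^j)$ increase to $+\infty$.
\end{theorem}

For $p=4+\f4N$, the threshold $a_*>0$ of \cite{LZ} is given by the best constant in a Gagliardo-Nirenberg inequality \cite{Ag}:
\begin{equation}\label{astar}
a_*^{2/N}=\inf_{u\in\HR\setminus\{0\}}\ p\,\Big(\int_\RN u^2\Big)^{2/N}\int_\RN u^2|\nabla u|^2\Big/\int_\RN|u|^p.
\end{equation}

\begin{theorem}\label{thm3}
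Let $p=4+\f4N$. The conclusion of Theorem \ref{thm1} also holds if either
\begin{itemize}
\item[(H3)] $N\le3$ and $a>a_*$, or
\item[(H4)] $N\ge4$ and $a_*<a<\big(\f{N-2}{N-2-4/N}\big)^{N/2}a_*$.
\end{itemize}
\end{theorem}

The proofs rest on one device. Every $u\neq0$ has exactly one dilate $u^\sharp=u(\cdot/\sigma)$ of mass $a$, and we study the unconstrained functional
$$E(u)=I(u^\sharp).$$
For Theorem \ref{thm1} we minimize $\max_{t>0}E(tu)$ over all $u\ne0$. Any nonzero weak limit is then admissible, so we need not recover the mass or the Pohozaev identity in the limit, nor determine the sign of $\la$. For Theorem \ref{thm2} we use that dilations, unlike the usual mass preserving scaling, commute with the dual change of variable. In that variable $E$ is of class $C^1$, and its derivative contains an explicit multiplier. One test function then shows that {\it every} Palais-Smale sequence on the mass sphere is bounded and, at a positive level, that the multiplier is positive in the limit.

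\begin{remark}
The other ingredients are known. Minimizing a scale invariant functional is the idea of M. Weinstein \cite{We}. On $\SR(a)$, the function $\max_tE(tu)$ is the maximum of $I$ along the scaling of \cite{J}, which is also used in \cite{JL,LZ}, and we differentiate it as in \cite{SW}. The change of variable $f$, the convexity of $f^2$ and the test function $f/f'$ come from the work on \eqref{eq} with fixed $\la$, see \cite{LWW,CJ}. The linking is that of Bartsch's fountain theorem \cite[Chapter 3]{Wi}, brought to normalized solutions in \cite{BV}. We do not address the wider ranges of \cite{JZZ,GZ1,GZ2} or the concentration result of \cite{LZ}.
\end{remark}

Section 2 introduces $E$ and the dual equation. Theorems \ref{thm1} and \ref{thm2} are proved in Sections 3.1 and 3.2, which are independent of each other, and Theorem \ref{thm3} in Section 4. The Appendix justifies one test function.

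We write $\|\cdot\|_q$ for the norm of $L^q(\RN)$ and $\|\cdot\|$ for that of $W^{1,2}(\RN)$. As usual $2^*=\f{2N}{N-2}$ if $N\ge3$, and $2^*=\infty$ otherwise. One of (H1)--(H4) is always assumed, so that $2<\f p2<2^*$.

\section{Preliminary}

\subsection{Dilation setting}

For $u\in\HR$ put
$$A(u)=\int_\RN|\nabla u|^2,\quad V(u)=\int_\RN u^2|\nabla u|^2,\quad M(u)=\int_\RN u^2,\quad P(u)=\int_\RN|u|^p,$$
and $T=A+2V$, so that $I=\f12T-\f1pP$. Nash's inequality $\|w\|_2\le C(\|w\|_1+\|\nabla w\|_2)$, applied to $w=u^2$, gives
\begin{equation}\label{nash}
\|u^2\|\le C\big(M(u)+V(u)^{1/2}\big).
\end{equation}
In particular $P(u)<\infty$. For $u\ne0$ let $\theta=a/M(u)$ and $u^\sharp(x)=u(\theta^{-1/N}x)\in\SR(a)$. Then
\begin{equation}\label{E}
E(u):=I(u^\sharp)=\f12\theta^{1-\f2N}T(u)-\f1p\theta P(u).
\end{equation}
The functional $E$ is invariant under dilations and equals $I$ on $\SR(a)$. For $t>0$, and with the same $\theta$,
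\begin{equation}\label{fiber}
E(tu)=\theta^{1-\f2N}\Big(\f12t^{\f4N}A(u)+t^{2+\f4N}V(u)\Big)-\f\theta p\,t^{p-2}P(u).
\end{equation}
Differentiating \eqref{E} at a point $u\in\SR(a)$, along any curve on which $T,M,P$ are differentiable, we get
\begin{equation}\label{dE}
dE=dI+\f12\La(u)\,dM,\qquad\text{where}\quad a\La(u):=\f2pP(u)-\Big(1-\f2N\Big)T(u).
\end{equation}
In particular, for $u\in\SR(a)$,
\begin{equation}\label{Q}
Q(u):=\f{d}{dt}\Big|_{t=1}E(tu)=T+2V-P+a\La=\f2NT+2V-\Big(1-\f2p\Big)P.
\end{equation}
The hypothesis $p<2^*$ will enter through the number
\begin{equation}\label{alpha}
\alpha:=\f{4}{N(p-2)}-\Big(1-\f2N\Big)=\f{2N-(N-2)p}{N(p-2)},
\end{equation}
which is positive under (H1), (H2) or (H3).

\subsection{The dual equation}

Let $f$ be the inverse of $t\mapsto\int_0^t\sqrt{1+2\tau^2}\,d\tau$. It is odd and smooth, and $f'=(1+2f^2)^{-1/2}\le1$. Directly from the definition,
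\begin{equation}\label{f}
\begin{gathered}
|f(s)|\le|s|\le|f(s)|+f(s)^2,\qquad f(s)^2\le\sqrt2\,|s|,\qquad |f(s)f'(s)|\le\min\{|s|,1\},\\
(f^2)''=2(f')^4>0,\qquad (f/f')'=1+\f{2f^2}{1+2f^2}\in[1,2].
\end{gathered}
\end{equation}
By \eqref{nash} and \eqref{f}, the map $v\mapsto u=f(v)$ is a bijection from $W^{1,2}(\RN)$ onto $\HR$, and
\begin{equation}\label{norm}
\|\nabla v\|_2^2=T(u),\qquad \|v\|\le C\big(1+M(u)+T(u)\big).
\end{equation}
Moreover, the function $\psi_v:=f(v)/f'(v)$ satisfies
\begin{equation}\label{psi}
\|\psi_v\|\le2\|v\|,\qquad f'(v)\psi_v=u,\qquad\int_\RN\nabla v\cdot\nabla\psi_v=T(u)+2V(u).
\end{equation}

The next lemma is standard. We prove it because a ground state has to be compared with all weak solutions.

\begin{lemma}\label{dual}
Let $u=f(v)\in\SR(a)$ and $\la\in\R$. Then $u$ solves \eqref{eq} if and only if $v$ is a weak solution of
\begin{equation}\label{semi}
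-\Delta v=g(v):=\big(|f(v)|^{p-2}-\la\big)f(v)f'(v).
\end{equation}
In that case $u\in C^2(\RN)\cap L^\infty(\RN)$ and $Q(u)=0$. If in addition $u\ge0$, then $u>0$.
\end{lemma}

\begin{proof}
If $u$ solves \eqref{eq} and $\psi\in C_0^\infty(\RN)$, Lemma \ref{test} allows us to take $\phi=f'(v)\psi$ in \eqref{weak}. The result is $\int\nabla v\cdot\nabla\psi=\int g(v)\psi$.

Conversely, let $v$ solve \eqref{semi}. We have $g\in C^1$ and $|g(s)|\le C(|s|+|s|^{p/2-1})$ with $\f p2<2^*$, so the usual bootstrap gives $v\in C^2\cap L^\infty$. (For $N\le3$ one step is enough, since $g(v)\in L^2$ and $W^{2,2}\subset C^{0,1/2}\cap L^\infty$.) As $\Delta v=f'(v)(\Delta u+u\Delta u^2)$, the function $u$ is a bounded classical solution of \eqref{eq}. If $u\ge0$, then $u>0$ by the strong maximum principle for \eqref{semi}.

Let $G(s)=\int_0^sg$, so that $G(v)=\f1p|u|^p-\f\la2u^2$. Since $\nabla v\in L^2$ and $G(v)\in L^1$, Pohozaev's identity $(N-2)\int|\nabla v|^2=2N\int G(v)$ holds; see \cite[Proposition 1]{BL}, whose proof is valid for every $N\ge1$. It says that $\la=\La(u)$. Testing \eqref{semi} with $\psi_v$ gives $T+2V=P-\la a$. Hence $Q(u)=0$ by \eqref{Q}.
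\end{proof}

\section{The critical points of the extended functional}

In this section (H1) or (H2) holds.

\subsection{Ground state}

For $u\in\HR\setminus\{0\}$, formula \eqref{fiber} shows that $t^{-1-4/N}\f{d}{dt}E(tu)$ decreases strictly from $+\infty$ to $-\infty$. So $t\mapsto E(tu)$ has a unique critical point $t(u)$, which is its global maximum point and depends continuously on the four numbers $A(u),V(u),M(u),P(u)$. Define
$$K(u):=\sup_{t>0}E(tu)>0,\qquad m:=\inf_{\HR\setminus\{0\}}K.$$
The value $K(u)$ does not change when $u$ is dilated or multiplied by a positive constant.

\begin{lemma}\label{attained}
The infimum $m$ is attained by a nonnegative radial function.
\end{lemma}

\begin{proof}
Let $K(u_n)\to m$. Symmetric decreasing rearrangement preserves $M$ and $P$. It does not increase $A$ or $V$, by the P\'olya-Szeg\H o inequality for $u$ and for $u^2$. In view of \eqref{fiber}, we may therefore assume that each $u_n$ is nonnegative, radial and nonincreasing. By the two invariances of $K$ we may also assume that $M(u_n)=a$ and $P(u_n)=1$. Then
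$$\f12A(u_n)+V(u_n)-\f1p=E(u_n)\le K(u_n),$$
so $u_n$ and $u_n^2$ are bounded in $W^{1,2}(\RN)$. Along a subsequence, $u_n\rh u$ and $u_n^2\rh u^2$ in this space. A bounded sequence of radial nonincreasing functions in $W^{1,2}(\RN)$ is relatively compact in $L^q(\RN)$ for $2<q<2^*$ and every $N\ge1$ \cite[Proposition 1.7.1]{Ca}. Taking $q=\f p2$ we get $P(u)=1$. Thus $u\in\HR\setminus\{0\}$ and $\theta=a/M(u)\ge1$. By lower semicontinuity, for every $s>0$,
\begin{equation}\label{lsc}
\f12s^{\f4N}A(u)+s^{2+\f4N}V(u)-\f1ps^{p-2}\le\liminf_{n\to\infty}E(su_n)\le m.
\end{equation}
Now put $t=\theta^{-1/(p-2)}s$ in \eqref{fiber}. Since $\alpha>0$ and $\theta\ge1$, we deduce from \eqref{lsc} that
$$E(tu)=\f12\theta^{-\alpha}s^{\f4N}A(u)+\theta^{-\alpha-\f2{p-2}}s^{2+\f4N}V(u)-\f1ps^{p-2}\le m.$$
Hence $K(u)\le m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $u$ be given by Lemma \ref{attained}. Replacing $u$ by $(t(u)u)^\sharp$, we may assume that $u\in\SR(a)$ and $t(u)=1$, so that $I(u)=K(u)=m$.

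Fix $\phi\in C_0^\infty(\RN)$ and put $u_\e=u+\e\phi\in\HR$. As functions of $\e$, the quantities $A(u_\e),V(u_\e),M(u_\e)$ are polynomials and $P(u_\e)$ is of class $C^1$. Hence $e(t,\e):=E(tu_\e)$ is of class $C^1$ near $(1,0)$, and $t_\e:=t(u_\e)\to1$ as $\e\to0$. We have
$$e(t_\e,\e)=K(u_\e)\ge K(u)\ge e(t_\e,0).$$
Applying the mean value theorem in the second variable and letting $\e\to0^\pm$, we get $\partial_\e e(1,0)=0$. By \eqref{dE} this is \eqref{weak} with $\la=\La(u)$. So $u$ is a normalized solution, and it is positive and bounded by Lemma \ref{dual}.

If $w$ is any normalized solution, then $Q(w)=0$ by Lemma \ref{dual}, that is, $t(w)=1$. Therefore $I(w)=K(w)\ge m=I(u)$.
\end{proof}

\subsection{Infinitely many critical points}

Let $N\in\{2,3\}$ and $\XR=W^{1,2}_{rad}(\RN)$. By Strauss' theorem, $\XR$ embeds compactly in $L^{p/2}(\RN)$ \cite[Proposition 1.7.1]{Ca}. Throughout this subsection $u=f(v)$ and $u_n=f(v_n)$. Set
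$$J(v):=E(f(v))\quad\text{for }v\in\XR\setminus\{0\},\qquad\Sigma:=\{v\in\XR:M(f(v))=a\}.$$
By \eqref{f}, $v\mapsto M(f(v))$ is of class $C^1$ on $L^2$, and $v\mapsto P(f(v))$ is of class $C^1$ on $L^{p/2}$. Since $T(u)=\|\nabla v\|_2^2$, formula \eqref{E} shows that $J\in C^1(\XR\setminus\{0\})$. Also $J$ is even and invariant under dilations. The map $\pi(v):=f^{-1}(f(v)^\sharp)$ is simply the dilation of $v$ by the factor $(a/M(u))^{1/N}$. It is an odd continuous retraction of $\XR\setminus\{0\}$ onto $\Sigma$, and $J\circ\pi=J$. For $v\in\Sigma$ and $\psi\in\XR$, \eqref{dE} reads
\begin{equation}\label{dJ}
J'(v)\psi=\int_\RN\nabla v\cdot\nabla\psi+\int_\RN\big(\La(u)-|f(v)|^{p-2}\big)f(v)f'(v)\psi.
\end{equation}

\begin{lemma}\label{PS}
Suppose that $v_n\in\XR$, $\f a4\le M(u_n)\le4a$, $J(v_n)\to c>0$ and $J'(v_n)\to0$. Then there is a radial normalized solution with energy $c$.
\end{lemma}

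\begin{proof}
Dilations with factors in a compact subset of $(0,\infty)$ are linear isomorphisms of $\XR$ which preserve $J$ and are uniformly bounded, as are their inverses. So we may replace $v_n$ by $\pi(v_n)$ and assume that $v_n\in\Sigma$. By \eqref{dJ}, \eqref{Q}, \eqref{norm} and \eqref{psi},
$$Q(u_n)=J'(v_n)\psi_{v_n}=o(1)\big(1+T(u_n)\big).$$
We use \eqref{Q} to eliminate $P$ from $I$ and from $\La$. Since $0\le2V\le T$, we find on $\SR(a)$
\begin{align}
(p-2)I-Q&=\Big(\f p2-1-\f2N\Big)T-2V\ge\f12\Big(p-4-\f4N\Big)T,\label{id1}\\
a\La&=\alpha T+\f{4V-2Q}{p-2}.\label{id2}
\end{align}
By \eqref{id1}, $T(u_n)$ is bounded. Hence $v_n$ is bounded in $\XR$ and $Q(u_n)\to0$. Since $T(u_n)\ge2I(u_n)\to2c$, \eqref{id2} gives, along a subsequence,
$$\La(u_n)\to\la\ge2\alpha c/a>0.$$
We may also assume that $v_n\to v$ weakly in $\XR$, strongly in $L^{p/2}$ and almost everywhere. Passing to the limit in \eqref{dJ}, we see that $v$ satisfies \eqref{semi} against radial test functions. Averaging over rotations, it does so against all test functions.

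The functional $F(w)=\f12\|\nabla w\|_2^2+\f\la2\|f(w)\|_2^2$ is convex by \eqref{f}. Hence
$$F(v)-F(v_n)\ge F'(v_n)(v-v_n)=J'(v_n)(v-v_n)+o(1)=o(1),$$
where we used \eqref{dJ}, $\La(u_n)\to\la$ and the convergence in $L^{p/2}$. Both terms of $F$ are weakly lower semicontinuous, so each of them converges: $T(u_n)\to T(u)$ and, as $\la>0$, $M(u)=a$. Thus $I(u)=c$, and $u$ is a normalized solution by Lemma \ref{dual}.
\end{proof}

We shall use the classical deformation lemma in the following form \cite[Lemmas 2.3 and 3.1]{Wi}.

\begin{thmA}
Let $\Phi$ be an even $C^1$ functional on a Banach space $\XR$, and let $\Sigma=-\Sigma\subset\XR$, $c\in\R$ and $\e,\delta>0$. Suppose that $\|\Phi'(v)\|\ge8\e/\delta$ whenever $|\Phi(v)-c|\le2\e$ and $\operatorname{dist}(v,\Sigma)\le2\delta$. Then there is an odd continuous map $\eta:\XR\to\XR$ such that
\begin{itemize}
\item[(1)] $\|\eta(v)-v\|\le\delta$ for all $v$, and $\eta(v)=v$ if $|\Phi(v)-c|>2\e$;
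\item[(2)] $\Phi(\eta(v))\le c-\e$ if $v\in\Sigma$ and $\Phi(v)\le c+\e$.
\end{itemize}
\end{thmA}

\begin{proof}[Proof of Theorem \ref{thm2}]
Normalized solutions are bounded by Lemma \ref{dual}. So it suffices to find, for each $L>0$, a radial normalized solution with energy at least $L$.

\medskip\noindent{\bf Step 1: a minimax class.}
Let $(e_j)$ be an orthonormal basis of $\XR$, and let
$$B_k=\{v\in\Sigma:\|\nabla v\|_2^2=4L,\ v\perp e_1,\dots,e_{k-1}\}.$$
Any sequence $v_k\in B_k$ is bounded by \eqref{norm}. So it tends to $0$ weakly in $\XR$ and strongly in $L^{p/2}$, and $P(f(v_k))\to0$. As $J(v)=2L-\f1pP(u)$ on $B_k$, we can fix $k\ge2$ such that $J\ge L$ on $B_k$.

Let $Y$ be a $k$-dimensional space of radial $C_0^\infty$ functions. The map $\gamma_0(w)=f^{-1}(w^\sharp)$ from $Y\setminus\{0\}$ to $\Sigma$ is odd and continuous. For $w$ in the compact set $Y\cap\SR(a)$ we have $J(\gamma_0(tw))=E(tw)$ and $\|\nabla\gamma_0(tw)\|_2^2=t^{4/N}A(w)+2t^{2+4/N}V(w)$. By \eqref{fiber}, there are therefore $0<r<R$ such that, for $w\in Y$,
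$$\|\nabla\gamma_0(w)\|_2^2<2L\ \text{ if }\|w\|_2=r,\qquad\|\nabla\gamma_0(w)\|_2^2>4L\ \text{ and }\ J(\gamma_0(w))<0\ \text{ if }\|w\|_2=R.$$
Put $D=\{w\in Y:r\le\|w\|_2\le R\}$. Then $b:=\max_{\partial D}J\circ\gamma_0<L$. Define
$$\Gamma=\{\gamma\in C(D,\Sigma):\gamma\text{ is odd},\ \gamma=\gamma_0\text{ on }\partial D\},\qquad c=\inf_{\gamma\in\Gamma}\max_DJ\circ\gamma.$$

\medskip\noindent{\bf Step 2: $c\ge L$.}
For $\gamma\in\Gamma$, the set
$$U=\{w\in Y:\|w\|_2<r\}\cup\{w\in D:\|\nabla\gamma(w)\|_2^2<4L\}$$
is a bounded open symmetric neighbourhood of $0$ in $Y$, and $\|\nabla\gamma(w)\|_2^2=4L$ on $\partial U$. By the Borsuk-Ulam theorem, the odd map $w\mapsto(\langle\gamma(w),e_j\rangle)_{j<k}$ from $\partial U$ to $\R^{k-1}$ has a zero. So $\gamma(D)$ meets $B_k$.

\medskip\noindent{\bf Step 3: $c$ is the energy of a radial normalized solution.}
Otherwise Lemma \ref{PS} gives $\kappa>0$ such that $\|J'(v)\|\ge\kappa$ whenever $|J(v)-c|\le\kappa$ and $\f a4\le M(u)\le4a$. Let $\delta=\sqrt a/4$. Since $f$ is $1$-Lipschitz, $\operatorname{dist}(v,\Sigma)\le2\delta$ implies $\f a4\le M(u)\le4a$. Let $\Phi(v)=\chi(M(u))J(v)$ and $\Phi(0)=0$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[\f a8,\infty)$. Then $\Phi\in C^1(\XR)$, and Theorem A applies for every small $\e>0$. Fix such an $\e$ with $c-2\e>b$, and choose $\gamma\in\Gamma$ with $\max_DJ\circ\gamma\le c+\e$. The map $\eta\circ\gamma$ takes its values within distance $\delta$ of $\Sigma$, where $\Phi=J$, and it equals $\gamma_0$ on $\partial D$. Hence $\pi\circ\eta\circ\gamma\in\Gamma$, and
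$$\max_DJ\circ\pi\circ\eta\circ\gamma=\max_D\Phi\circ\eta\circ\gamma\le c-\e.$$
This contradicts the definition of $c$.
\end{proof}

\section{The mass critical case \texorpdfstring{$p=4+\f4N$}{}}

\begin{proof}[Proof of Theorem \ref{thm3}]
Define $K$ and $m$ as in Section 3.1, now allowing $K=+\infty$. For $u\in\HR\setminus\{0\}$ and $\tau>0$ put
$$h_u(\tau)=\tau^{1+\f2N-\f N2}\Big(\f1pP(u)-\tau^{-\f2N}V(u)\Big),$$
and let $\theta=a/M(u)$. Since $p-2=2+\f4N$, formula \eqref{fiber} shows that $t\mapsto E(tu)$ has a critical point if and only if $h_u(\theta)>0$, and that $K(u)=+\infty$ otherwise. When $h_u(\theta)>0$, the critical point $t(u)$ is unique, is the maximum point, and depends continuously on $A,V,M,P$. Its value gives
\begin{equation}\label{Kcrit}
K(u)=C_N\,A(u)^{1+\f2N}h_u(\theta)^{-\f2N}
\end{equation}
with a constant $C_N>0$. By \eqref{astar} and $a>a_*$, such functions $u$ exist, so $m<\infty$.

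We show that Lemma \ref{attained} remains true. Under (H3) we have $\alpha>0$ and its proof is unchanged. Under (H4) the proof is unchanged up to \eqref{lsc}. Maximizing there over $s$, we find that the limit $u$ satisfies $h_u(1)>0$ and $C_NA(u)^{1+2/N}h_u(1)^{-2/N}\le m$. For $1\le\tau\le\theta$, \eqref{astar} gives $\tau^{2/N}P(u)/p\le(a/a_*)^{2/N}V(u)$. Hence, by (H4),
\begin{align*}
2\tau^{\f N2}h_u'(\tau)&=(N-2)V(u)-\Big(N-2-\f4N\Big)\tau^{\f2N}\f{P(u)}p\\
&\ge\Big[N-2-\Big(N-2-\f4N\Big)\Big(\f a{a_*}\Big)^{\f2N}\Big]V(u)>0.
\end{align*}
So $h_u(\theta)\ge h_u(1)$, and $K(u)\le m$ by \eqref{Kcrit}.

The condition $h_u(a/M(u))>0$ persists when $u$ is replaced by $u+\e\phi$ with $\e$ small. The proof of Theorem \ref{thm1} therefore applies word for word.
\end{proof}

\appendix
\section{Appendix}

\begin{lemma}\label{test}
If $u=f(v)\in\HR$ satisfies \eqref{weak}, then the identity in \eqref{weak} also holds for $\phi=f'(v)\psi$, for every $\psi\in C_0^\infty(\RN)$.
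\end{lemma}

\begin{proof}
The functions $f'$ and $ff'$ are bounded and Lipschitz. So $\phi$ and $u\phi$ are bounded, have compact support and belong to $W^{1,2}(\RN)$. Let $\phi_\e=\rho_\e*\phi$, where $\rho_\e$ is a standard mollifier. Then $\phi_\e\to\phi$ in $W^{1,2}(\RN)$ and almost everywhere, with $|\phi_\e|\le\|\phi\|_\infty$ and with supports in a fixed ball. Following Friedrichs' commutator argument, write
$$u(x)\nabla\phi_\e(x)=\big(\rho_\e*\nabla(u\phi)\big)(x)+\int_\RN\nabla\rho_\e(y)\,\phi(x-y)\big(u(x)-u(x-y)\big)\,dy.$$
The $L^2$ norm of the last term is at most $\|\phi\|_\infty\|\nabla u\|_2\int|y|\,|\nabla\rho_\e(y)|\,dy$, which does not depend on $\e$. Hence $u\phi_\e$ is bounded in $W^{1,2}(\RN)$ and converges weakly to $u\phi$. It remains to test \eqref{weak} with $\phi_\e$ and let $\e\to0$.
\end{proof}

\end{document}
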